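\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{C\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[subsection]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sign}{sign}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\bC}{\mathbf C}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lin}{\mathrm{lin}}

\title{Sharp Thresholds for Distance Covariance and\\ Hilbert-Schmidt Covariance in High Dimension}
\author{Claude}
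\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu, Yao, Zhang and Shao showed that the sample distance covariance of $X\in\mathbb R^p$ and $Y\in\mathbb R^q$ is approximately a sum of squared sample cross-covariances when the sample size $n$ is much smaller than $\sqrt{p\wedge q}$. We find the exact worst-case order of the error for all $n$. Only the two marginal laws are restricted, and the dependence between $X$ and $Y$ is arbitrary. For weakly dependent coordinates, with either comparable dimensions or sub-Gaussian tails, the distance correlation test is equivalent to a covariance test as long as $n=o(\sqrt{pq})$, and this range is optimal. More generally, up to sample size $\sqrt{pq}\,(p\wedge q)^{k-1}$ the consistency of the test is decided by finitely many explicit mixed moment tensors, and each of these thresholds is attained. We also prove a dimension-free inequality between distance covariance and cross-covariance, an exact power formula that covers purely nonlinear alternatives, and corresponding results for Hilbert-Schmidt covariance.
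\end{abstract}

\section{Introduction}

Distance covariance [\citet{srb}] and Hilbert-Schmidt covariance [\citet{gretton}] vanish exactly when two random vectors $X\in\mathbb R^p$ and $Y\in\mathbb R^q$ are independent. In fixed dimension they give tests that are consistent against all alternatives. For high dimensional data, \citet{sr13} proposed a $t$-test based on the unbiased sample distance covariance $dCov_n^2$. \citet{zhu} then found that
\begin{equation}\label{eq:zhu}
dCov_n^2(\mathbf X,\mathbf Y)=\frac1\tau\sum_{i=1}^p\sum_{j=1}^q \cov_n^2(\mathcal X_i,\mathcal Y_j)+\cR_n ,
\end{equation}
where $\tau^2=E|X-X'|^2E|Y-Y'|^2$ and $\cov_n^2(\mathcal X_i,\mathcal Y_j)$ is the unbiased estimator of $\cov^2(x_i,y_j)$. For weakly dependent coordinates their theorems give $\cR_n=O_p((p\wedge q)^{-1/2})$ when $n=o(\sqrt{p\wedge q})$. In that range the test reacts only to linear dependence.

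Several later papers consider larger samples. \citet{gao} proved the null central limit theorem with no relation between $n$, $p$ and $q$. They obtained consistency when $\sqrt n\,dCor^2\to\infty$, and showed that a specific nonlinear alternative is detected if $p=q=o(\sqrt n)$. They left open the behavior under alternatives for general $(n,p,q)$. \citet{han} proved a non-null central limit theorem and an exact power formula when $(X,Y)=\Sigma^{1/2}Z$ and $Z$ has i.i.d.\ symmetric entries satisfying a Poincar\'e inequality. In that model uncorrelated vectors are independent, so purely nonlinear dependence does not occur. \citet{zzz} gave a sufficient condition for nontrivial power of the Hilbert-Schmidt test, and decomposed it to show that the detectable type of association changes with $n$, $p$ and $q$. \citet{yan} developed a hierarchy of moments for two-sample tests under linear models.

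We allow every joint law with sufficiently regular marginals, and we prove matching upper and lower bounds. To describe the results, let $p\ge q$, let the coordinates of each vector be weakly dependent with variances of order one, and suppose that $p\asymp q$ or that $X$ is sub-Gaussian. Write $s$ for the Frobenius norm of $\cov(X,Y)$. For every $n\ge4$ we show that
\begin{equation}\label{eq:main}
(E\cR_n^2)^{1/2}\le C\left(\frac{1+s}{\sqrt{pq}}+\frac1{\sqrt{np}}+\frac1{n\sqrt q}\right).
\end{equation}
None of the terms can be improved, even when both marginals are standard normal. The population form of this bound is
\begin{equation}\label{eq:pop}
\big|\sqrt\tau\,dCov(X,Y)-s\big|\le C .
\end{equation}
Consequently, the linear regime of the test ends at $n\asymp\sqrt{pq}$. For $p=q$ this locates the transition inside the gap between $n=o(\sqrt p)$ in \citet{zhu} and $n\gg p^2$ in \citet{gao}. If neither $p\asymp q$ nor sub-Gaussianity is assumed, \eqref{eq:main} and \eqref{eq:pop} hold up to a factor $q^\epsilon$ for any $\epsilon>0$, and losses of order $q^{o(1)}$ do occur.

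Inequality \eqref{eq:pop} is the first of a sequence. For each $k$ we define a norm $M_k$ of the mixed moments of degree at most $k$ in each vector, where $|X|^2$ and $|Y|^2$ count as having degree one, and prove
\[
cM_k-Cq^{(1-k)/2}\le\sqrt\tau\,dCov(X,Y)\le CM_k+Cq^{(1-k)/2}.
\]
The error term is optimal for each $k$. Thus the $k$th transition occurs at $n\asymp\sqrt{pq}\,q^{k-1}$. We also (i) treat Gaussian and Laplacian kernels, with median bandwidths in \eqref{eq:main}; (ii) show that the studentized statistic diverges if and only if $n\,dCor^2\to\infty$; and (iii) extend the power formula of \citet{han} to nonlinear alternatives.

Our starting point is the Taylor expansion of the distance used by \citet{zhu}. The idea of continuing it to reach higher moments appears in \citet{yan} and \citet{zzz}. The main work here is to bound the resulting tensors, and the Taylor remainder, uniformly over all couplings. We use a mutual information bound of the kind in \citet{russo}, and a matrix moment inequality whose proof adapts the symmetrization argument of \citet{huang}.

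\subsection{Notations}

The data are $n\ge4$ independent copies $(X_i,Y_i)$ of $(X,Y)$. All statistics are translation invariant, so we take $EX=0$ and $EY=0$. The pair $(X',Y')$ is an independent copy of $(X,Y)$, and $E'$ integrates over it. We write $|\cdot|$ for the Euclidean or Hilbert-Schmidt norm and put
\[
\tau_X^2=E|X-X'|^2,\qquad \rho_X=|X|^2-E|X|^2,\qquad L_X=\frac{|X-X'|^2}{\tau_X^2}-1,\qquad \Sigma_X=\cov(X,X),
\]
with the same notation for $Y$. Thus $\tau=\tau_X\tau_Y$ and $s=|\cov(X,Y)|$. For random elements $\xi,\eta$ of Hilbert spaces, let
\[
\|\xi\|_r=(E|\xi|^r)^{1/r},\qquad \|\xi\|_{r,w}=\sup_{|u|=1}\|\langle u,\xi\rangle\|_r,\qquad \cov(\xi,\eta)=E(\xi-E\xi)\otimes(\eta-E\eta).
\]
The sub-Gaussian constant $\psi_X\in(0,\infty]$ is the least $\psi$ such that $E\exp(\langle u,X\rangle^2/\psi^2)\le2$ for all unit vectors $u$. For a kernel $A$, $\|A\|_r$ is the $L^r$ norm at two independent observations, and $\|A\|_\op$ is the norm of its integral operator on $L^2$.

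We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants may depend on finitely many of the constants in the assumptions, on the kernel profiles, and on fixed parameters such as $k$, $r$ and $\epsilon$. They never depend on $n$, $p$, $q$ or the coupling.

\section{High Dimension Arbitrary Sample Size}

\subsection{Distance Covariance and Variants}\label{sec:var}

The Appell tensors $\cA_l$ of a random vector $W$ are the symmetric tensors defined by the formal power series
\[
\frac{e^{\langle\theta,w\rangle}}{Ee^{\langle\theta,W\rangle}}=\sum_{l\ge0}\frac{\langle\theta^{\otimes l},\cA_l(w)\rangle}{l!}.
\]
For centered $W$ we have $\cA_1(W)=W$ and $\cA_2(W)=W\otimes W-\Sigma_W$. For standard normal $W$ these are the Hermite tensors. Our basic assumption concerns each marginal separately.

\begin{assumption}\label{C1}
We have $\tau_X\ge\tau_Y\ge1$. There are constants $K_{l,r}$ such that, for $W\in\{X,Y\}$ and all integers $l\ge1$ and $r\ge2$,
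\[
\text{\rm(a)}\quad\|\cA_l(W)\|_{r,w}\le K_{l,r},\qquad\qquad\text{\rm(b)}\quad\|\rho_W\|_r\le K_{0,r}\tau_W .
\]
\end{assumption}

Each result uses only finitely many of these bounds. One may rescale and interchange $X$ and $Y$ before checking them, and $\tau_X^2$, $\tau_Y^2$ then act as effective dimensions. A flattening of a tensor is a matrix obtained by dividing its indices into two nonempty groups.

\begin{proposition}\label{prop:ex}
Let $W\in\mathbb R^d$ be centered with $\tau_W\ge1$.
\begin{itemize}
\item[(i)] If $W$ satisfies the Poincar\'e inequality $\var f(W)\le E|\nabla f(W)|^2$, then (a) and (b) hold with universal constants.
\item[(ii)] If for each $r\ge2$ the flattenings of the $r$th cumulant tensor have bounded operator norm, then (a) holds. It suffices that $\sup_{i_1}\sum_{i_2,\dots,i_r}|\mathrm{cum}(w_{i_1},\dots,w_{i_r})|$ is bounded for each $r$. If also $\tau_W^2\gtrsim d$, then (b) holds.
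\item[(iii)] If $W=\Gamma W_0$, where $\|\Gamma\|_\op\le1$ and $W_0$ is centered, has identity covariance and satisfies (a), then (a) and (b) hold.
\item[(iv)] If the coordinates of $\sqrt m\,W$ are $m$-dependent, with bounded moments of each order and variances bounded below, then (a) and (b) hold uniformly in $m\ge1$.
\end{itemize}
\end{proposition}

We treat distances and kernels together. A \emph{profile} is a function
\[
h(t)=h(0)-\int_0^\infty(1-e^{-zt})\,\nu(dz),\qquad t\ge0,
\]
where $\nu$ is a nonzero positive measure on $(0,\infty)$ with $\int(1\wedge z)\,\nu(dz)<\infty$. For $m\ge1$ put $\mu_m=(-1)^mh^{(m)}(1)=\int z^me^{-z}\nu(dz)$. The main examples are
\[
\begin{array}{lll}
\text{distance:}&h(t)=-\sqrt t,&\nu(dz)=z^{-3/2}\,dz/(2\sqrt\pi),\\
\text{Laplacian kernel:}&h(t)=e^{-u\sqrt t},&\nu(dz)=uz^{-3/2}e^{-u^2/(4z)}\,dz/(2\sqrt\pi),\\
\text{Gaussian kernel:}&h(t)=e^{-u^2t/2},&\nu=\delta_{u^2/2}.
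\end{array}
\]
Fix profiles $h_X$ and $h_Y$. Let $U$ be the kernel $\tau_Xh_X(|x-x'|^2/\tau_X^2)$, double centered with respect to the law of $X$, and define $V$ likewise for $Y$. Both are positive semidefinite.

For symmetric kernels $A$ and $B$ write $A_{ij}=A(X_i,X_j)$ and $B_{ij}=B(Y_i,Y_j)$. Let $[A,B]_n$ be the average of
\begin{equation}\label{eq:ustat}
A_{ij}B_{ij}+A_{ij}B_{kl}-2A_{ij}B_{ik}
\end{equation}
over distinct $i,j,k,l$. This is the inner product of the $\mathcal U$-centered matrices of \citet{sr14}, with diagonals set to zero. It is unchanged by double centering of $A$ or $B$. Define
\[
H^2=E[U(X,X')V(Y,Y')],\qquad H_n^2=[U,V]_n .
\]
For the distance profile these are $dCov^2$ and $dCov_n^2$. For the two kernels, with bandwidths of the form $\tau_X/u$ and $\tau_Y/u$, they are $\tau\,hCov^2$ and $\tau\,hCov_n^2$.

Let $S_n=\sum_{i,j}\cov_n^2(\mathcal X_i,\mathcal Y_j)$. It equals $[A,B]_n$ for $A=\langle x,x'\rangle$ and $B=\langle y,y'\rangle$; see Lemma 1 of \citet{zhu}. The remainder to be studied is
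\[
\cR_n=H_n^2-\frac b\tau S_n,\qquad b=4h_X'(1)h_Y'(1).
\]
For distances $b=1$, in agreement with \eqref{eq:zhu}. Finally, fix $\epsilon\in(0,1)$ and set
\[
\kappa=\min\{\tau_X/\tau_Y,\ 1+\psi_X\},\qquad \lambda=\min\{\kappa,\ \tau_Y^\epsilon\}.
\]
If $X$ satisfies the Poincar\'e inequality in Proposition \ref{prop:ex}(i), one may instead take $\lambda=\min\{\kappa,1+\log\tau_Y\}$. Both $\kappa$ and $\lambda$ are bounded if $\tau_X\asymp\tau_Y$ or if $\psi_X$ is bounded.

\begin{thm}\label{thm:main}
Under Assumption \ref{C1}, for every joint law of $(X,Y)$ and every $n\ge4$,
\begin{itemize}
\item[(i)] $\tau|E\cR_n|=|\tau H^2-bs^2|\lesssim\lambda(\lambda+s)$, and hence $|\sqrt\tau H-\sqrt b\,s|\lesssim\lambda$;
\item[(ii)] $\displaystyle\|\cR_n-E\cR_n\|_2\lesssim\frac{\lambda}{\sqrt n\,\tau_X}+\frac1{n\tau_Y}$.
\end{itemize}
In particular,
\[
\|\cR_n\|_2\lesssim\delta_n:=\frac{\lambda(\lambda+s)}\tau+\frac\lambda{\sqrt n\,\tau_X}+\frac1{n\tau_Y}.
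\]
\end{thm}

\subsubsection{Distance Covariance}

Under a functional inequality, part (i) needs no normalization or condition on the spectrum.

\begin{corollary}\label{cor:lsi}
Suppose that $X$ and $Y$ satisfy logarithmic Sobolev inequalities with constants $\sigma_X^2$ and $\sigma_Y^2$. Then, for every coupling and with a universal constant $C$,
\[
\big|\sqrt\tau\,dCov(X,Y)-|\cov(X,Y)|\big|\le C\sigma_X\sigma_Y .
\]
If $\sigma_X^2$ and $\sigma_Y^2$ are only Poincar\'e constants, the bound holds with the extra factor $\log(2+\min\{\tau_X/\sigma_X,\tau_Y/\sigma_Y\})$.
\end{corollary}

The preprint of \citet{bkl} proves that the Poincar\'e constant of a log-concave vector is at most a universal multiple of the operator norm of its covariance. Granting this, the second assertion applies to all log-concave marginals with $\sigma_X^2\asymp\|\Sigma_X\|_\op$ and $\sigma_Y^2\asymp\|\Sigma_Y\|_\op$. We make no other use of that result.

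The next theorem shows that Theorem \ref{thm:main} is optimal.

\begin{thm}\label{thm:lower}
Consider the distance profile.
\begin{itemize}
\item[(i)] There is a universal $q_0$ such that, for $p\ge q\ge q_0$, $n\ge4$ and $0\le s_0\le\sqrt q$,
\[
\sup\|\cR_n\|_2\asymp\frac{1+s_0}{\sqrt{pq}}+\frac1{\sqrt{np}}+\frac1{n\sqrt q},
\]
where the supremum is over all couplings of $N(0,I_p)$ and $N(0,I_q)$ with $s\le s_0$.
\item[(ii)] Let $\ell_q\to\infty$ with $\ell_q=q^{o(1)}$. There are pairs $(X,Y)$ with $p=q^2$ and $Y\sim N(0,I_q)$ that satisfy Assumption \ref{C1} uniformly in $q$, and for which $s=0$ and $\sqrt\tau\,dCov(X,Y)\gtrsim\ell_q$ for large $q$.
\end{itemize}
\end{thm}

\begin{remark}\label{rem:old}
Assumption \ref{C1} asks for more than the conditions of \citet{zhu} on $L_X$ and $L_Y$, and some strengthening is necessary. With no assumption beyond finite moments, one has for every $n$
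\begin{equation}\label{eq:crude}
E|\cR_n|\lesssim\tau\big(\|L_X\|_2\|L_Y\|_4^2+\|L_X\|_4^2\|L_Y\|_2+\|L_X\|_4^2\|L_Y\|_4^2\big),
\end{equation}
which is their rate. There are pairs with $p=q$, variances of order one, $s=0$ and $\|L_X\|_r+\|L_Y\|_r\lesssim p^{-1/2}$ for all $r$, such that $E\cR_n\asymp p^{-1/2}$. So that rate cannot be improved under their conditions alone.
\end{remark}

\subsubsection{Hilbert-Schmidt Covariance}

Theorem \ref{thm:main} covers deterministic bandwidths. The same rate holds when the bandwidths are chosen from the data.

\begin{thm}\label{thm:median}
Let $hCov_n^2$ use the kernels $f(|x-x'|/\gamma_{\mathbf X})$ and $g(|y-y'|/\gamma_{\mathbf Y})$, each Gaussian or Laplacian, where $\gamma_{\mathbf X}$ and $\gamma_{\mathbf Y}$ are the medians of the pairwise sample distances. Under Assumption \ref{C1}, there is a random variable $\cR_n^*$ with $\|\cR_n^*\|_2\lesssim\delta_n$ such that, with probability at least $1-C\tau_Y^{-2}$,
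\[
\left|\tau\,hCov_n^2-\frac{\tau_X}{\gamma_{\mathbf X}}f'\Big(\frac{\tau_X}{\gamma_{\mathbf X}}\Big)\frac{\tau_Y}{\gamma_{\mathbf Y}}g'\Big(\frac{\tau_Y}{\gamma_{\mathbf Y}}\Big)\frac{S_n}\tau\right|\le\cR_n^* .
\]
\end{thm}

\subsection{Studentized Test Statistics}

As in \citet{sr13}, put $v=n(n-3)/2$ and
\[
T_H=\sqrt{v-1}\,\frac{R^*}{\sqrt{1-(R^*)^2}},\qquad R^*=\frac{H_n^2(\mathbf X,\mathbf Y)}{\sqrt{H_n^2(\mathbf X,\mathbf X)H_n^2(\mathbf Y,\mathbf Y)}} .
\]
Let $T_\lin$ be the same statistic with $S_n$ in place of $H_n^2$. The following condition keeps the denominators away from zero. It holds if $\tau_X^2\gtrsim p$ and $\tau_Y^2\gtrsim q$.

\begin{assumption}\label{C2}
$|\Sigma_X|\gtrsim\tau_X$ and $|\Sigma_Y|\gtrsim\tau_Y$.
\end{assumption}

\begin{corollary}\label{cor:lin}
Suppose that Assumptions \ref{C1} and \ref{C2} hold, $n\wedge\tau_Y\to\infty$ and $n\lambda^2=o(\tau)$. If $ns^2/\tau$ is bounded, then $T_H-T_\lin\to0$ in probability. If $ns^2/\tau\to\infty$, then both statistics tend to infinity in probability. The same holds with median bandwidths.
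\end{corollary}

For $\tau\asymp\sqrt{pq}$ and bounded $\lambda$, the condition reads $n=o(\sqrt{pq})$. We show next that this range is optimal, and describe what happens beyond it.

\section{High Dimension Large Sample Size}

\subsection{Distance Covariance and Variants}\label{sec:hier}

For a pair $\alpha=(j,l)$ of nonnegative integers, put $|\alpha|=j+l$ and
\[
F_\alpha(X)=\tau_X\Big(\frac{\rho_X}{\tau_X^2}\Big)^j\Big(\frac X{\tau_X}\Big)^{\otimes l}.
\]
For instance, $F_{0,1}(X)=X$, $F_{1,0}(X)=\rho_X/\tau_X$ and $F_{0,2}(X)=X\otimes X/\tau_X$. Let $I_k=\{\alpha:1\le|\alpha|\le k\}$ and
\[
\bC_{\alpha\beta}=\cov(F_\alpha(X),F_\beta(Y)),\qquad M_k^2=\sum_{\alpha,\beta\in I_k}|\bC_{\alpha\beta}|^2 .
\]
For $\alpha=(j,l)$ and $\alpha'=(j',l)$, a profile determines the weight
\[
w_{\alpha\alpha'}=\frac{2^l(-1)^{j+j'}\mu_{l+j+j'}}{l!\,j!\,j'!}.
\]
Pairs whose second entries differ have weight zero and are omitted from all sums. Define
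\[
D_k^2=\sum_{\alpha,\alpha',\beta,\beta'\in I_k}w^X_{\alpha\alpha'}w^Y_{\beta\beta'}\langle\bC_{\alpha\beta},\bC_{\alpha'\beta'}\rangle .
\]
Since $\sum_{j,j'}\mu_{l+j+j'}a_ja_{j'}=\int z^l(\sum_ja_jz^j)^2e^{-z}\nu(dz)$, the weight matrices are positive semidefinite, and they are positive definite if $\nu$ has infinite support. Hence $D_k\lesssim M_k$ always, and $D_k\asymp M_k$ for the distance and Laplacian profiles.

\begin{thm}\label{thm:hier}
Under Assumption \ref{C1}, for every $k\ge1$ and every joint law of $(X,Y)$,
\[
\big|\sqrt\tau H-D_k\big|\lesssim\frac{M_k}{\tau_Y}+\kappa\,\tau_Y^{1-k}.
\]
For the distance and Laplacian profiles, once $\tau_Y$ exceeds a constant, it follows that
\[
cM_k-C\kappa\tau_Y^{1-k}\le\sqrt\tau H\le CM_k+C\kappa\tau_Y^{1-k}.
\]
\end{thm}

\begin{proposition}\label{prop:parity}
For each $k\ge1$ and $p\ge q\ge q_0(k)$, there is a coupling of $N(0,I_p)$ and $N(0,I_q)$ such that
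\[
M_k=0\qquad\text{and}\qquad dCov^2(X,Y)\asymp\frac1{\sqrt{pq}\,q^{k-1}} .
\]
The coordinates of $(X,Y)$ split into independent groups of size at most $k+2$.
\end{proposition}

\subsection{Studentized Test Statistics}

The exact power formula is the only result that needs a condition on the joint law.

\begin{assumption}\label{C3}
The vector $W=(X,Y)$ satisfies $\|\cA_2(W)\|_{2,w}+\|\cA_3(W)\|_{2,w}\lesssim1$.
\end{assumption}

By Proposition \ref{prop:ex}, this holds under a joint Poincar\'e inequality, and so in the model of \citet{han}. It also holds when $(X,Y)$ has summable cumulants, which permits $Y$ to be a nonlinear function of $X$.

\begin{thm}\label{thm:power}
Suppose that Assumptions \ref{C1} and \ref{C2} hold and $n\wedge\tau_Y\to\infty$.
\begin{itemize}
\item[(i)] $T_H\to\infty$ in probability if and only if $nH^2\to\infty$.
\item[(ii)] Let $\kappa$ be bounded and $n=O(\tau\,\tau_Y^{2k-2})$. For the distance and Laplacian profiles, $T_H\to\infty$ in probability if and only if $nM_k^2/\tau\to\infty$.
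\item[(iii)] If Assumption \ref{C3} also holds, then for each fixed $t$,
\[
P(T_H>t)-\Phi\left(\frac{nH^2}{\sqrt2\,\|U\|_2\|V\|_2}-t\right)\to0,
\]
where $\Phi$ is the standard normal distribution function.
\end{itemize}
\end{thm}

For distances, $H^2/(\|U\|_2\|V\|_2)=dCor^2(X,Y)$. Part (iii) applies to the couplings in Proposition \ref{prop:parity}. Against them, the power of the distance correlation test tends to its level if and only if $n=o(\sqrt{pq}\,q^{k-1})$, and tends to one if and only if $n/(\sqrt{pq}\,q^{k-1})\to\infty$. The case $k=1$ shows that the range in Corollary \ref{cor:lin} is optimal.

\begin{example}\label{ex:iid}
Let $p=q$, and let $(x_i,y_i)$ be i.i.d.\ copies of a fixed standardized, uncorrelated pair $(x,y)$ with all moments finite. Then, as $p\to\infty$,
\[
p\,dCor^2(X,Y)\to\frac38\big\{(Ex^2y)^2+(Exy^2)^2\big\}+\frac1{64}\cov^2(x^2,y^2).
\]
For standard normal $x$ and $y=(x^2-1)/\sqrt2$ the limit is $1$, so the power at critical value $t$ is $\Phi(n/(\sqrt2p)-t)+o(1)$. This model was simulated by \citet{zhu}. At level $0.05$, with $p=30$ and $n=10,30,60$, the formula gives $0.08$, $0.17$ and $0.41$. Their Table 3 reports $0.098$, $0.187$ and $0.346$.
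\end{example}

\section{Conclusion}

For regular marginals and arbitrary couplings, distance covariance behaves as a linear measure of dependence until $n$ reaches $\sqrt{pq}$. Each further factor of $p\wedge q$ in the sample size brings one more degree of mixed moments into view.

Three questions remain open. We do not know whether the logarithm in Corollary \ref{cor:lsi} is needed; it is present only when the effective dimensions are of different orders and the larger vector is not sub-Gaussian. For the Gaussian kernel the form $D_k^2$ can be degenerate, and we have no two-sided comparison with $M_k$. Finally, median bandwidths are covered in Section 2 but not in Section 3.

\appendix

\section{Technical Details}

Two elementary inequalities are used repeatedly. For a Hilbert-Schmidt operator $T$ and $r\ge2$,
\begin{equation}\label{eq:basic}
|\cov(\xi,\eta)|\le\|\xi\|_2\|\eta\|_{2,w},\qquad \|T\eta\|_r\le|T|\,\|\eta\|_{r,w}.
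\end{equation}
The first is the Cauchy-Schwarz inequality for each coordinate of $\xi$. The second is Minkowski's inequality in $L^{r/2}$.

Comparing coefficients in the generating function gives, for any polynomial $P$ and any $\widetilde W$ independent of $W$,
\begin{align}
W^{\otimes l}&=\sum_i\binom li\Sym\big(\cA_i(W)\otimes EW^{\otimes(l-i)}\big),\label{eq:app1}\\
P(W)&=\sum_d\frac1{d!}\langle E\nabla^dP(W),\cA_d(W)\rangle,\label{eq:app2}\\
\cA_l(W+\widetilde W)&=\sum_i\binom li\Sym\big(\cA_i(W)\otimes\cA_{l-i}(\widetilde W)\big).\label{eq:app3}
\end{align}
Here each Appell tensor belongs to the law of its argument. Also $E\cA_l(W)=0$ for $l\ge1$. By \eqref{eq:basic} and \eqref{eq:app3}, condition (a) is preserved under sums of two independent vectors.

\subsection{Proof of Proposition \ref{prop:ex}}

(i) The Poincar\'e inequality implies $\|f-Ef\|_r\le C_r\|\nabla f\|_r$ for $r\ge2$; see, e.g., \citet{aw}. For a symmetric tensor $T$, the gradient of $\langle T,\cA_l\rangle$ is $l$ times the contraction of $T$ with $\cA_{l-1}$. So (a) follows from \eqref{eq:basic} by induction on $l$. Taking $f=|w|$ gives $\|W\|_r\lesssim\tau_W$, and then $f=|w|^2$ gives (b).

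(ii) Let $r$ be even and $|T|=1$. We use the diagram formula [\citet{gs}]. It states that the expectation of a product of $r$ entries of $\cA_l(W)$ is a sum over those partitions of the $r\times l$ table of indices in which no block lies within one row. Each partition contributes the product of the joint cumulants of its blocks. Thus $E\langle T,\cA_l(W)\rangle^r$ is a finite sum of contractions of $r$ copies of $T$ with cumulant tensors.

View each cumulant tensor as an operator from its indices in the first row it meets to its remaining indices. Apply it to the copy of $T$ in that row. This leaves $r$ tensors of bounded Hilbert-Schmidt norm, and every remaining contraction joins two different tensors. By repeated use of the Cauchy-Schwarz inequality, the result is at most the product of the norms. This proves (a). Summable cumulants have bounded flattenings by Schur's test. Finally, $\rho_W=\langle I,\cA_2(W)\rangle$ and $|I|=\sqrt d$.

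(iii) We have $\cA_l(W)=\Gamma^{\otimes l}\cA_l(W_0)$ and $\rho_W=\langle\Gamma^T\Gamma,\cA_2(W_0)\rangle$, with $|\Gamma^T\Gamma|\le|\Gamma|\le\tau_W$.

(iv) The indices of a nonzero cumulant of order $r$ lie within $rm$ of each other. By Schur's test, the flattenings for $\sqrt m\,W$ have norm $O(m^{r/2})$, so (ii) gives (a). Splitting the coordinates into $m+1$ classes of independent variables gives $\|m\rho_W\|_r\lesssim\sqrt{md}$, which is (b). \qed

\subsection{Auxiliary Lemmas}

Assumption \ref{C1} is in force throughout this subsection. For either vector, say $X$, it gives $\|X\|_r+\|\langle X,X'\rangle\|_r\lesssim\tau_X$. Hence $\|L_X\|_r\lesssim\tau_X^{-1}$ and $|EX^{\otimes d}|^2=E\langle X,X'\rangle^d\lesssim\tau_X^d$.

Let $G_\alpha$ be defined as $F_\alpha$, with $\cA_l(X)$ in place of $X^{\otimes l}$. By \eqref{eq:app1} and $EX=0$,
\begin{equation}\label{eq:FG}
F_{j,l}=G_{j,l}+\sum_{i\le l-2}B_{l,i}G_{j,i},
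\end{equation}
where the $B_{l,i}$ are deterministic linear maps of operator norm $O(\tau_X^{-1})$. The system is triangular, so a relation of the same form holds with $F$ and $G$ interchanged. Note that $F_{0,0}=G_{0,0}=\tau_X$ is constant. For $\alpha=(j,l)\ne(0,0)$, H\"older's inequality and \eqref{eq:FG} give
\begin{equation}\label{eq:norms}
\|F_\alpha\|_r+\|G_\alpha\|_r\lesssim\tau_X^{1-j},\qquad\|G_\alpha\|_{r,w}\lesssim\tau_X^{1-|\alpha|},\qquad\|F_\alpha\|_{r,w}\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:taylor}
For each $N\ge1$ we have $U=U_N+\Delta_X$, where
\[
U_N(x,x')=\frac1{\tau_X}\sum_{\alpha,\alpha'\in I_N}w_{\alpha\alpha'}\langle F_\alpha(x)-EF_\alpha,F_{\alpha'}(x')-EF_{\alpha'}\rangle .
\]
The kernel $\Delta_X$ is a linear combination, with a bounded number of bounded coefficients, of double centered kernels
\[
\tau_X\langle\Psi_{j,l}(x),\Psi_{j',l}(x')\rangle,\qquad\Psi_{j,l}=\tau_X^{-1}F_{j,l}\otimes\omega,\qquad j+j'+l>N .
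\]
Here $j+j'+l$ is bounded and $\omega$ is a Hilbert space valued function with $|\omega|=1$. In particular, $\|\Delta_X\|_r\lesssim\tau_X^{-N}$. The same holds for $V=V_N+\Delta_Y$.
\end{lemma}

\begin{proof}
Let $L=|x-x'|^2/\tau_X^2-1$. Apply Taylor's formula to $e^{-z(1+L)}$ and integrate against $\nu$. The difference between $h(1+L)$ and $h(1)+\sum_{m=1}^N\mu_m(-L)^m/m!$ is
\[
(-L)^{N+1}\int_0^\infty\!\!\int_0^1e^{-z\theta|x-x'|^2/\tau_X^2}\,\frac{(1-\theta)^Nz^{N+1}e^{-z(1-\theta)}}{N!}\,d\theta\,\nu(dz).
\]
The double integral is a mixture of Gaussian kernels of total mass at most $\int(1\wedge z)\,\nu(dz)$. It is therefore a bounded multiple of $\langle\omega(x),\omega(x')\rangle$ with $|\omega|=1$.

Now substitute $-L=(2\langle x,x'\rangle-\rho-\rho')/\tau_X^2$, where $\rho$ and $\rho'$ are the values of $\rho_X$ at $x$ and $x'$, and expand all powers. Functions of one variable disappear on double centering. The Taylor polynomial gives exactly the terms of $U_N$ with $j+j'+l\le N$. The other terms of $U_N$ have the form allowed in $\Delta_X$, with $\omega=1$.
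\end{proof}

Put $U_\lin=2\mu_1\langle x,x'\rangle/\tau_X$ and $R_X=U-U_\lin$, and define $V_\lin$ and $R_Y$ likewise. The case $N=1$ gives
\begin{equation}\label{eq:first}
\|R_X\|_r\lesssim\tau_X^{-1},\qquad\|U\|_r+\|U_\lin\|_r\lesssim1,\qquad\|U\|_\op\le\|U_\lin\|_\op+\|R_X\|_2\lesssim\tau_X^{-1}.
\end{equation}

\begin{lemma}\label{lem:matrix}
Let $a$ and $c$ be random elements of Hilbert spaces, with arbitrary dependence on each other and on $X$. Suppose that $\|a\|_4,\|c\|_4\le1$ and $\|a\|_{4,w},\|c\|_{4,w}\le\delta\le1$. Then, for each $\epsilon\in(0,1)$,
\[
|E\,X\otimes a\otimes c|\lesssim\delta^{1-\epsilon}.
\]
If $X$ satisfies the Poincar\'e inequality with constant one, the bound improves to $C\delta\log(e/\delta)$.
\end{lemma}

\begin{proof}
By projection we may assume that the spaces are finite dimensional. Let $T_i=E[x_i\,ac^T]$ and $t^2=\sum_i|T_i|^2$, and assume $t>0$. Put
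\[
\theta=t^2\delta^2,\qquad P=\Big(I+\theta^{-1}\sum_iT_iT_i^T\Big)^{1/2},\qquad Q=\Big(I+\theta^{-1}\sum_iT_i^TT_i\Big)^{1/2}.
\]
By \eqref{eq:basic}, $\|Pa\|_4^2\le2$ and $\|Qc\|_4^2\le2$. Let $J_i$ be the symmetric block matrix with off-diagonal blocks $P^{-1}T_iQ^{-1}$ and its transpose, and zero diagonal blocks. Then $\sum_iJ_i^2\preceq\theta I$ and $\sum_i|J_i|^2\le2t^2$. Set $J=\sum_i(x_i-x_i')J_i$, so that $E\tr J^2\lesssim t^2$. For odd $m\ge3$, the inequalities of H\"older and Jensen give
\begin{equation}\label{eq:t2}
t^2=E\Big[a^T\Big(\sum_ix_iT_i\Big)c\Big]\le2\Big(E\Big\|\sum_ix_iJ_i\Big\|_\op^2\Big)^{1/2}\le2(E\tr J^{2m})^{1/(2m)}.
\end{equation}

By symmetry $EJ^m=0$. Apply \eqref{eq:app2} and condition (a) for $X-X'$ to each entry of $J^m$. This gives
\[
E\tr J^{2m}=E|J^m|^2\lesssim\sum_{d=1}^mE|\nabla^dJ^m|^2 .
\]
A derivative of order $d$ is a sum of at most $m^d$ products $J^{e_0}J_{i_1}J^{e_1}\cdots J_{i_d}J^{e_d}$, with $e_0+\dots+e_d=m-d$. Consider the completely positive, self-adjoint map $\Lambda(B)=\sum_iJ_iBJ_i$. It has norm at most $\theta$ for the operator norm. By duality and interpolation, the same holds for every Schatten norm. The sum over $i_1,\dots,i_d$ of the squared norms of one such product equals
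\[
\tr\Big(J^{e_0}\Lambda\big(J^{e_1}\cdots\Lambda(J^{2e_d})\cdots J^{e_1}\big)J^{e_0}\Big).
\]
For $d<m$, H\"older's inequality for Schatten norms bounds this by $\theta^d\tr J^{2(m-d)}$. For $d=m$ it is $\tr\Lambda^m(I)\le2\theta^{m-1}t^2$.

For $1\le d<m$ and $\eta>0$ we have $\theta^dx^{2(m-d)}\le\eta x^{2m}+C_{\eta,m}\theta^{m-1}x^2$ for all real $x$. Apply this to the eigenvalues of $J$ with $\eta$ small. We obtain $E\tr J^{2m}\lesssim\theta^{m-1}t^2$. By \eqref{eq:t2}, $t\lesssim\delta^{1-1/m}$, and we take $m\ge1/\epsilon$.

Under the Poincar\'e inequality only $d=1$ is needed, and $E\tr J^{2m}\le2m^2\theta\,E\tr J^{2m-2}$. Since $2m^2\theta x^{2m-2}\le\frac12x^{2m}+\frac12(4m^2\theta)^{m-1}x^2$, we get $E\tr J^{2m}\le(4m^2\theta)^{m-1}E\tr J^2$. Thus $t\le Cm\delta^{1-1/m}$ with $C$ universal, and we take $m\asymp\log(e/\delta)$.
\end{proof}

The next lemma controls the Taylor remainder of $V$, however large $\tau_X$ is compared with $\tau_Y$.

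\begin{lemma}\label{lem:tail}
For every $e_0>0$ and all sufficiently large $N$,
\[
\big\|E'[\langle X,X'\rangle\Delta_Y(Y,Y')]\big\|_2\lesssim\tau_Y^{-e_0},\qquad|\tau H^2-D_N^2|\lesssim\tau_Y^{-e_0}.
\]
\end{lemma}

\begin{proof}
A term of $\Delta_Y$ contributes $\tau_Y\langle T,X\otimes(\Psi_{j,l}(Y)-E\Psi_{j,l})\rangle$, where $T=E\,X\otimes\Psi_{j',l}(Y)$. By \eqref{eq:basic} and \eqref{eq:norms}, its $L^2$ norm is $O(\tau_Y^{1-j}|T|)$, and $|T|\lesssim\tau_Y^{-j'}$. This suffices if $j+j'\ge N/2$.

Otherwise $l>N/2$. Put $d=\lfloor l/2\rfloor$ and write $\Psi_{j',l}=a\otimes c$ with $a=(Y/\tau_Y)^{\otimes d}$. Both factors have bounded $L^4$ norm. If $c'$ is an independent copy of $c$, then
\[
\|c\|_{4,w}^8\le|Ec^{\otimes4}|^2=E\langle c,c'\rangle^4\lesssim\tau_Y^{-4d},
\]
and the same holds for $a$. Lemma \ref{lem:matrix} with $\epsilon=1/2$ gives $|T|\lesssim\tau_Y^{-d/4}$. This proves the first bound.

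For the second, note that $D_N^2=\tau E[U_NV_N]$ and
\[
UV-U_NV_N=U_\lin\Delta_Y+R_X\Delta_Y+\Delta_XV_N .
\]
After multiplication by $\tau$, the three expectations are $O(\tau_Y^{-e_0})$, $O(\tau_Y^{1-N})$ and $O(\tau_Y^{2-N})$. For the first of these we used the first bound with $e_0+1$.
\end{proof}

\begin{lemma}\label{lem:cov}
Let $|\alpha|,|\beta|\ge1$ and $\widehat\bC_{\alpha\beta}=\cov(G_\alpha(X),G_\beta(Y))$. Then
\begin{itemize}
\item[(i)] $|\widehat\bC_{\alpha\beta}|\lesssim\kappa\,\tau_Y^{2-\max(|\alpha|,|\beta|)}$;
\item[(ii)] $s\lesssim\tau_Y$, and $|\bC_{\alpha\beta}|\lesssim\lambda$ unless $\alpha=\beta=(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\alpha=(j,l)$ and $\beta=(j',l')$.

(i) By \eqref{eq:basic} and \eqref{eq:norms}, $|\widehat\bC_{\alpha\beta}|\lesssim\tau_X^{1-|\alpha|}\tau_Y\le\tau_Y^{2-|\alpha|}$. By the inverse of \eqref{eq:FG}, it remains to prove
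\begin{equation}\label{eq:goal}
|\cov(F_\alpha(X),G_\beta(Y))|\lesssim\kappa\,\tau_Y^{2-|\beta|}.
\end{equation}
The left side is $O(\tau_X^{1-j}\tau_Y^{1-|\beta|})$. This settles the cases $j\ge1$ and $\kappa=\tau_X/\tau_Y$. So let $j=0$ and $\kappa=1+\psi_X$.

Let $(\zeta,\zeta_0)$ be standard normal in $\mathbb R^q\times\mathbb R$ and independent of $(X,Y)$. Put $Z=(Y+\zeta,\ \rho_Y/\tau_Y+\zeta_0)$. By data processing, and by comparison of the conditional law of $Z$ given $Y$ with the standard normal law, the mutual information satisfies
\[
I(X;Z)\le\tfrac12E(|Y|^2+\rho_Y^2/\tau_Y^2)\lesssim\tau_Y^2 .
\]
With $He_{j'}$ the monic Hermite polynomial, define the function of $Z$
\[
\eta=\tau_Y^{1-|\beta|}\,He_{j'}(\rho_Y/\tau_Y+\zeta_0)\,\cA_{l'}(Y+\zeta).
\]
By \eqref{eq:app3}, $E[\eta\mid X,Y]=G_\beta(Y)$ and $\|\eta\|_{2,w}\lesssim\tau_Y^{1-|\beta|}$. Hence the covariance in \eqref{eq:goal} equals $\cov(E[F_{0,l}(X)\mid Z],\eta)$. By \eqref{eq:basic}, it is enough to show
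\begin{equation}\label{eq:cond}
E\big|E[X^{\otimes l}\mid Z]\big|^2\lesssim\kappa^2\tau_Y^2\tau_X^{2l-2}.
\end{equation}

Let $u$ be a random vector with $|u|\le1$ that is conditionally independent of $X$ given $Z$. The Donsker-Varadhan inequality and data processing give
\[
E\langle X,u\rangle^2\le\psi_X^2\{I(X;Z)+\log2\}\lesssim\kappa^2\tau_Y^2 .
\]
Taking $u$ to be the direction of $E[X\mid Z]$ proves \eqref{eq:cond} for $l=1$. For $l\ge2$, let $\widetilde X$ be a conditionally independent copy of $X$ given $Z$, and let $u$ be its direction. The left side of \eqref{eq:cond} is $E\langle X,\widetilde X\rangle^l$. On the event $\{|X|\vee|\widetilde X|\le\tau_X\}$ we have $|\langle X,\widetilde X\rangle|^l\le\tau_X^{2l-2}\langle X,u\rangle^2$. By condition (b), the complement has probability $O(\tau_X^{-4})$, so it contributes $O(\tau_X^{2l-2})$. This proves \eqref{eq:cond}.

(ii) We use \eqref{eq:basic} and \eqref{eq:norms}. They give $s\lesssim\tau_Y$, and $|\bC_{\alpha\beta}|\lesssim1$ if $j\ge1$ or $j'\ge1$. Let $j=j'=0$. If $l\ge2$, then \eqref{eq:FG} gives $\|F_\alpha-EF_\alpha\|_{2,w}\lesssim\tau_X^{-1}$, so $|\bC_{\alpha\beta}|\lesssim\tau_Y/\tau_X\le1$.

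There remains $l=1$ and $l'\ge2$. Part (i) and \eqref{eq:FG} give $|\bC_{\alpha\beta}|\lesssim\kappa$. Also $\bC_{\alpha\beta}=\tau_YE\,X\otimes a\otimes c$ with $a=Y/\tau_Y$ and $c=(Y/\tau_Y)^{\otimes(l'-1)}$. By \eqref{eq:norms}, Lemma \ref{lem:matrix} applies with $\delta=1/\tau_Y$ after $a$ and $c$ are divided by a constant. It gives the bound $\tau_Y^\epsilon$, or $1+\log\tau_Y$ in the Poincar\'e case.
\end{proof}

\begin{lemma}\label{lem:u}
Let $A$ and $B$ be double centered symmetric kernels, and let $g(X,Y)=E'[AB]$. The first order term in the Hoeffding decomposition of $[A,B]_n$ is $\frac2n\sum_i\{g(X_i,Y_i)-Eg\}$, and
\[
\|[A,B]_n-E[AB]\|_2\lesssim n^{-1/2}\|g\|_2+n^{-1}\|A\|_4\|B\|_4 .
\]
If $X$ and $Y$ are independent, the second order term is $\binom n2^{-1}\sum_{i<j}A_{ij}B_{ij}$. If $A$ and $B$ are positive semidefinite, then $\|g\|_2^2\le\|AB\|_\op E[AB]$, where $AB$ is the pointwise product.
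\end{lemma}

\begin{proof}
Condition on one observation in the second or third product in \eqref{eq:ustat}. Another index occurs only once, so the conditional expectation is zero. This identifies the first order term. The terms of order at least two have $L^2$ norm at most $C/n$ times that of the kernel. Under independence, the same two products also have zero conditional mean given any two observations. Finally, if $\Gamma$ is the integral operator with kernel $AB$, then $g=\Gamma1$, and $\Gamma\succeq0$ gives $\|\Gamma1\|_2^2\le\|\Gamma\|_\op\langle1,\Gamma1\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $N$ so that Lemma \ref{lem:tail} holds with $e_0=1$.

(i) The term of $D_N^2$ in which all four indices equal $(0,1)$ is $bs^2$. By Lemma \ref{lem:cov}(ii), every other term is $O(\lambda(\lambda+s))$. Since $\lambda\ge1$, Lemma \ref{lem:tail} gives the first inequality. The second follows on dividing by $\sqrt b\,s$ if $s\ge\lambda$. If $s<\lambda$, both $\sqrt\tau H$ and $s$ are $O(\lambda)$.

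(ii) We have $\cR_n=[R_X,V]_n+[U_\lin,R_Y]_n$. By Lemma \ref{lem:u} and \eqref{eq:first}, it suffices to show
\[
\big\|E'[\langle X,X'\rangle R_Y(Y,Y')]\big\|_2\lesssim\lambda .
\]
Write $R_Y=(V_N-V_\lin)+\Delta_Y$. Lemma \ref{lem:tail} handles $\Delta_Y$. The terms of $V_N-V_\lin$ have indices $\beta=(j,l)$ and $\beta'=(j',l)$, not both equal to $(0,1)$. Each contributes a bounded multiple of
\[
\tau_Y^{-1}\big\langle\bC_{(0,1)\beta'},\,X\otimes(F_\beta(Y)-EF_\beta)\big\rangle .
\]
By \eqref{eq:basic} and \eqref{eq:norms}, this has $L^2$ norm $O(\tau_Y^{-j}|\bC_{(0,1)\beta'}|)$. If $\beta'\ne(0,1)$, the bound is $O(\lambda)$. If $\beta'=(0,1)$, then $j\ge1$ and the bound is $O(s/\tau_Y)=O(1)$. \qed

\subsection{Proof of Corollary \ref{cor:lsi}}

By homogeneity and symmetry, assume $\sigma_X=\sigma_Y=1$ and $\tau_X\ge\tau_Y$. A logarithmic Sobolev inequality implies the Poincar\'e inequality and, by Herbst's argument, $\psi_X\lesssim1$. If $\tau_Y\ge1$, both assertions follow from Proposition \ref{prop:ex}(i) and Theorem \ref{thm:main}(i).

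If $\tau_Y<1$, then $s\lesssim1$ by \eqref{eq:basic}. Applying \eqref{eq:basic} to feature maps of $U$ and $V$ gives $dCov^2\le\|U\|_\op E\,V(Y,Y)\le\|U\|_\op\tau_Y$. Moreover $\tau_X\|U\|_\op\lesssim1$. This follows from \eqref{eq:first} if $\tau_X\ge1$, and from $\|U\|_\op\le E\,U(X,X)\le\tau_X$ otherwise. Hence $\tau\,dCov^2\lesssim1$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We use Theorem \ref{thm:hier} and Proposition \ref{prop:parity}. Their proofs below do not depend on the present result.

(i) The upper bound is Theorem \ref{thm:main}, since $\psi_X\lesssim1$. For the lower bound it is enough to attain each term separately. Proposition \ref{prop:parity} with $k=1$ gives a coupling with $s=0$ and $E\cR_n\gtrsim1/\tau$.

For the other terms we use the second order expansion of $\sqrt{1+L}$. For a standard normal vector it gives $\|R_X-Q_X\|_r\lesssim\tau_X^{-2}$, where
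\[
Q_X=\tau_X^{-3}\Big\{\tfrac14\rho_X\rho_X'-\tfrac12(\rho_X+\rho_X')\langle X,X'\rangle+\tfrac12\langle\cA_2(X),\cA_2(X')\rangle\Big\}.
\]

Take $X=(\varepsilon Y,\zeta)$, where $\varepsilon=\sign(|Y|^2-t)$ and $\zeta\sim N(0,I_{p-q})$ is independent of $Y$. Then $X$ is standard normal. With $W\sim\chi^2_{q+2}$, size biasing gives
\[
a_0:=E[\varepsilon y_1^2]=E\sign(W-t),\qquad a_1:=E[\varepsilon\rho_Yy_1^2]=\cov(\sign(W-t),W)+2a_0 .
\]
The choice of $t$ allows any $a_0\in[0,1/2]$, and $s=a_0\sqrt q$. The last covariance is the expectation of $|W-W'|$ on the event that $t$ separates $W$ from an independent copy $W'$. This event has probability at least $3/8$, and the density of $W$ is $O(q^{-1/2})$. Hence $a_1\gtrsim\sqrt q$.

Let $g=E'[UV-U_\lin V_\lin]$, and write $O_2$ for orders in $L^2$. In $E'[U_\lin R_Y]$ the part involving $\langle\zeta,\zeta'\rangle$ integrates to zero, and the rest of $U_\lin$ has $L^4$ norm $O(\tau_Y/\tau_X)$. Therefore
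\[
g=E'[U_\lin Q_Y]+E'[Q_XV_\lin]+O_2(1/\tau).
\]
The law of $(X',Y')$ is invariant under a change of sign, so only the middle terms of $Q_X$ and $Q_Y$ contribute. Computing them gives
\[
g=-\frac{\varepsilon|Y|^2}{2\tau}\left\{\frac{a_0\rho_Y+a_1}{\tau_Y^2}+\frac{a_0\rho_X+a_1}{\tau_X^2}\right\}+O_2(1/\tau).
\]
We have $E[\varepsilon|Y|^2]=qa_0$ and $E[\varepsilon|Y|^2\rho_X]=E[\varepsilon|Y|^2\rho_Y]=qa_1$. With $a_0=s_0/(2\sqrt q)$, it follows that
\[
|E\cR_n|=|Eg|\ge\frac{a_0a_1}{2\tau}-\frac C\tau\ge\frac{cs_0-C}\tau .
\]
Together with the first coupling, this yields the term $(1+s_0)/\sqrt{pq}$. With $a_0=0$, the standard deviation of $g$ is at least $(a_1/4-C)/\tau\gtrsim p^{-1/2}$. Lemma \ref{lem:u} and the orthogonality of the Hoeffding terms then give $\|\cR_n\|_2\gtrsim(np)^{-1/2}$.

Finally let $X$ and $Y$ be independent. By Lemma \ref{lem:u}, $\|\cR_n\|_2\ge n^{-1}\|UV-U_\lin V_\lin\|_2$. Put $B=\langle\cA_2(Y),\cA_2(Y')\rangle$. Then $\|B\|_2\ge q$, $E[V_\lin B]=0$ and $E[Q_YB]\ge\|B\|_2^2/(2\tau_Y^3)$. Also $E[UU_\lin]=1/2+O(\tau_X^{-1})$. Taking the inner product with $U_\lin B$ gives $\|UV-U_\lin V_\lin\|_2\gtrsim q^{-1/2}$ for large $q$.

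(ii) Let $X=\zeta+\ell_qq^{-1/2}(Y\otimes Y-I)$, where $\zeta$ is standard normal in $\mathbb R^{q\times q}$ and independent of $Y$. Then $s=0$ and $\tau_X\asymp q$. By Wick's formula, the $r$th cumulant tensor of $Y\otimes Y$ is a finite sum of products of $r$ Kronecker deltas that join the $r$ arguments in a cycle. In any flattening at least two deltas cross between the two groups. A crossing delta contributes a factor $1$ to the operator norm, and any other delta contributes $\sqrt q$. So the flattenings for $X-\zeta$ have norm $O(\ell_q^r/q)=O(1)$, and Assumption \ref{C1} holds by Proposition \ref{prop:ex}(ii).

Here $\kappa\lesssim\tau_Y$ and $M_2\ge|\cov(X,Y\otimes Y)|/\tau_Y\gtrsim\ell_q$. Theorem \ref{thm:hier} with $k=2$ gives $\sqrt\tau\,dCov\ge c\ell_q-C$. \qed

\subsection{Proof of Remark \ref{rem:old}}

The inequality $|\sqrt{1+L}-1-L/2|\le L^2/2$ holds for all $L\ge-1$. Applying the Cauchy-Schwarz inequality to each product in \eqref{eq:ustat} gives \eqref{eq:crude}.

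For the example, let $p$ be even, and let $\xi$ be a uniform sign. Let $\zeta\sim N(0,I_p)$ and $\widetilde\zeta\sim N(0,I_{p/2})$, with all three independent. Put $X=p^{-1/4}\xi\mathbf 1_p+\zeta$. Put $Y=\sqrt2(\widetilde\zeta,0)$ if $\xi=1$, and $Y=\sqrt2(0,\widetilde\zeta)$ otherwise. Then $s=0$. The variables $\rho_X$, $\rho_Y$, $\langle X,X'\rangle$ and $\langle Y,Y'\rangle$ are $O(\sqrt p)$ in every $L^r$, which gives the bounds on $L_X$ and $L_Y$.

Since $X$ and $Y$ are conditionally independent given $\xi$, we have $dCov^2=E[\xi\xi'U]\,E[\xi\xi'V]$. The two factors are
\[
\tfrac12\big(E|2p^{-1/4}\mathbf 1_p+\sqrt2\zeta|-E|\sqrt2\zeta|\big)\asymp1,\qquad\tfrac12\big(\sqrt2E\chi_p-2E\chi_{p/2}\big)\asymp p^{-1/2}.
\]
The first estimate holds because both norms have variance at most $2$. The second follows from $E\chi_d=\sqrt d-1/(4\sqrt d)+O(d^{-3/2})$. \qed

\subsection{Proof of Theorem \ref{thm:median}}

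If $\tau_X/\gamma_{\mathbf X}\notin[1/2,2]$, then at least half of the sample pairs have $|L_X|\ge3/4$. By Markov's inequality this has probability $O(\tau_X^{-2})$. The same argument applies to $Y$.

Let $\cR_n(u,u')$ be the remainder for bandwidths $\tau_X/u$ and $\tau_Y/u'$. Let $\cR_n^*$ be the supremum of its absolute value over $[1/2,2]^2$. The fundamental theorem of calculus in each variable gives
\[
\cR_n^*\lesssim\iint_{[1/2,2]^2}\big(|\cR_n|+|\partial_u\cR_n|+|\partial_{u'}\cR_n|+|\partial_u\partial_{u'}\cR_n|\big)\,du\,du'.
\]
The remainder is bilinear in the two profiles. So each derivative is a remainder in which one or both profiles have been differentiated in the parameter.

For the Laplacian kernel, $\partial_uh$ is represented by a signed measure of uniformly bounded variation, and Lemma \ref{lem:taylor} extends to it by linearity. For the Gaussian kernel, $\partial_uh(t)=-ut\,h(t)$, and the lemma extends on multiplying the Taylor formula by $t=1+L$. The proof of $\|\cR_n\|_2\lesssim\delta_n$ uses the profiles only through that lemma, and makes no use of positivity. Hence each integrand has $L^2$ norm $O(\delta_n)$, uniformly in $(u,u')$. \qed

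\subsection{Proof of Corollary \ref{cor:lin}}

Since $\tau\le\tau_X^2$, we have
\[
n\delta_n\le\frac{n\lambda^2}\tau+\Big(\frac{n\lambda^2}\tau\Big)^{1/2}\Big\{\Big(\frac{ns^2}\tau\Big)^{1/2}+1\Big\}+\frac1{\tau_Y}=o\Big(1+\frac{ns^2}\tau\Big).
\]
By Lemma \ref{lem:u}, $nS_n/\tau=ns^2/\tau+O_p(1+\sqrt{ns^2/\tau})$.

For the denominators, Lemma \ref{lem:u} gives $S_n(\mathbf X,\mathbf X)/\tau_X^2=|\Sigma_X|^2/\tau_X^2+o_p(1)$, and $|\Sigma_X|\asymp\tau_X$. Theorem \ref{thm:main} for the pair $(X,X)$ shows that $H_n^2(\mathbf X,\mathbf X)$ equals $4h_X'(1)^2$ times this quantity, up to $O_p(\tau_X^{-1})$. The same holds for $Y$. The factor $b$ cancels in $R^*$, and both assertions follow. For median bandwidths, use Theorem \ref{thm:median}; on the event in its proof, $b$ is bounded above and away from zero. \qed

\subsection{Proof of Theorem \ref{thm:hier}}

By Lemma \ref{lem:tail}, we can choose $N\ge k$ with $|\sqrt\tau H-D_N|\lesssim\tau_Y^{-k}$. If $\alpha,\beta\in I_k$, the inverse of \eqref{eq:FG} gives $|\widehat\bC_{\alpha\beta}|\lesssim M_k$. For all other pairs in $I_N^2$, Lemma \ref{lem:cov}(i) gives $|\widehat\bC_{\alpha\beta}|\lesssim\kappa\tau_Y^{1-k}$. Applying \eqref{eq:FG} to both vectors, we obtain
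\[
|\bC_{\alpha\beta}|\lesssim\kappa\tau_Y^{1-k}+M_k/\tau_Y,\qquad(\alpha,\beta)\in I_N^2\setminus I_k^2 .
\]
Now $D_N$ is a seminorm of the array $(\bC_{\alpha\beta})$, bounded by a constant times its Euclidean norm. Its value becomes $D_k$ when the entries outside $I_k^2$ are set to zero. The triangle inequality completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:parity}}

Choose $d=\lfloor q/(k+1)\rfloor$ disjoint subsets $B_1,\dots,B_d$ of $\{1,\dots,q\}$, each of size $k+1$. Let $Y\sim N(0,I_q)$ and $\zeta\sim N(0,I_p)$ be independent. Put
\[
x_i=|\zeta_i|\prod_{j\in B_i}\sign(y_j)\quad(i\le d),\qquad x_i=\zeta_i\quad(i>d).
\]
Then $X\sim N(0,I_p)$, and $X$ is independent of $(|y_j|)_j$. Given these two vectors, any $k$ of the signs of $Y$ are independent and uniform. An entry of $F_\beta(Y)$ with $|\beta|\le k$ depends only on $(|y_j|)_j$ and at most $k$ signs. It is therefore independent of $X$, and $M_k=0$. Theorem \ref{thm:hier} gives $\sqrt\tau\,dCov\lesssim\tau_Y^{1-k}$.

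On the other hand, $E[x_i\prod_{j\in B_i}y_j]=(2/\pi)^{(k+2)/2}$ for $i\le d$. Hence $M_{k+1}\gtrsim\sqrt d\,\tau_Y^{-k}\gtrsim\tau_Y^{1-k}$. Theorem \ref{thm:hier} with $k+1$ gives $\sqrt\tau\,dCov\ge c\tau_Y^{1-k}-C\tau_Y^{-k}$. \qed

\subsection{Proof of Theorem \ref{thm:power}}

(i) By \eqref{eq:first} and Assumption \ref{C2}, $\|U\|_2\asymp\|V\|_2\asymp1$. Lemma \ref{lem:u} gives $H_n^2(\mathbf X,\mathbf X)=\|U\|_2^2+o_p(1)$, the same for $Y$, and
\[
nH_n^2=nH^2+O_p\big(1+\sqrt{nH^2}\big).
\]
So $T_H\to\infty$ if $nH^2\to\infty$, while $T_H$ is tight along any subsequence on which $nH^2$ is bounded.

(ii) Multiply the two-sided bound in Theorem \ref{thm:hier} by $\sqrt{n/\tau}$ and apply (i).

(iii) By (i) and a subsequence argument, we may assume that $nH^2$ is bounded. By \eqref{eq:first}, $\|UV-U_\lin V_\lin\|_2\to0$, and so $s^2/\tau\to0$. Assumption \ref{C3} gives
\[
\|U_\lin V_\lin\|_\op=\frac b\tau\|X\otimes Y\|_{2,w}^2\lesssim\frac{1+s^2}\tau\to0 .
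\]
Hence $\|UV\|_\op\to0$. By Lemma \ref{lem:u}, $g=E'[UV]$ satisfies $\|g\|_2^2=o(1/n)$. The first order term of $H_n^2$ is therefore $o_p(1/n)$.

The average of $U_{ij}V_{kl}$ is completely degenerate and is $O_p(n^{-2})$. The only second order projection of $U_{12}V_{13}$ is its integral over the first observation. This has $L^2$ norm at most $\|U\|_\op\|V\|_2\to0$, so the corresponding average is $o_p(1/n)$. With $K$ the double centered version of $UV$, we conclude that
\[
H_n^2-H^2=\binom n2^{-1}\sum_{i<j}K_{ij}+o_p(1/n),\qquad\|K\|_2=\|U_\lin V_\lin\|_2+o(1).
\]

Next, $\|U_\lin V_\lin\|_2=b\tau^{-1}|E\,X\otimes X\otimes Y\otimes Y|$. This moment tensor is the sum of $\Sigma_X\otimes\Sigma_Y$, two tensors of norm $s^2$, and a fourth cumulant tensor. The last is a subarray of $\cov(\cA_3(W),Y)$, so its norm is $O(\tau_Y)$ by \eqref{eq:basic}. Thus
\[
\|K\|_2=b\tau^{-1}|\Sigma_X||\Sigma_Y|+o(1)=\|U\|_2\|V\|_2+o(1).
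\]

We now apply Theorem 1 of \citet{hall}. For symmetric degenerate kernels $K=K_n$ with integral operators $\mathcal K$, it states that $\sum_{i<j}K_{ij}$ is asymptotically normal with mean zero and variance $n^2\|K\|_2^2/2$, provided that $(\tr\mathcal K^4+n^{-1}\|K\|_4^4)/\|K\|_2^4\to0$. Here $\|K\|_4\lesssim1$, $\|K\|_2\asymp1$ and $\tr\mathcal K^4\le\|UV\|_\op^2\|K\|_2^2\to0$. Slutsky's lemma now gives
\[
T_H-\frac{nH^2}{\sqrt2\,\|U\|_2\|V\|_2}\overset{d}{\to}N(0,1),
\]
which proves (iii). \qed

\subsection{Proof of Example \ref{ex:iid}}

Here $\tau_X^2=\tau_Y^2=\tau=2p$ and $\kappa=1$, and Assumptions \ref{C1}--\ref{C3} hold. Direct calculation gives
\[
|\bC_{(1,0)(0,1)}|^2=|\bC_{(0,2)(0,1)}|^2=\tfrac12(Ex^2y)^2,\qquad|\bC_{(1,0)(1,0)}|^2=\tfrac14\cov^2(x^2,y^2),
\]
and the symmetric formulas with $x$ and $y$ interchanged. All other entries indexed by $I_2^2$ are $O(p^{-1/2})$. Indeed, $\bC_{(0,1)(0,1)}=0$. The tensors $\bC_{(1,1)(0,1)}$, $\bC_{(0,1)(1,1)}$ and $\bC_{(0,2)(0,2)}$ are diagonal with entries $O(1/p)$. The remaining cases follow from \eqref{eq:basic} and \eqref{eq:norms}, because $F_\alpha-G_\alpha$ is constant for $|\alpha|\le2$.

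The diagonal weights for $(0,1)$, $(1,0)$ and $(0,2)$ are $1$, $1/4$ and $1/2$. Hence $D_2^2$ converges to the stated limit. Theorem \ref{thm:hier} gives $2p\,dCov^2=D_2^2+o(1)$, and $\|U\|_2\|V\|_2\to1/2$. For $y=(x^2-1)/\sqrt2$ with $x$ standard normal, $Ex^2y=\sqrt2$, $Exy^2=0$ and $\cov(x^2,y^2)=4$. The power formula follows from Theorem \ref{thm:power}(iii). \qed

\begin{thebibliography}{99}

\bibitem[Adamczak and Wolff(2015)]{aw}
Adamczak, R. and Wolff, P. (2015). Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order. \emph{Probab. Theory Related Fields} \textbf{162}, 531--586.

\bibitem[Bizeul, Klartag and Lehec(2026)]{bkl}
Bizeul, P., Klartag, B. and Lehec, J. (2026). Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture. arXiv:2610.05474.

\bibitem[Gao et al.(2021)]{gao}
Gao, L., Fan, Y., Lv, J. and Shao, Q.-M. (2021). Asymptotic distributions of high-dimensional distance correlation inference. \emph{Ann. Statist.} \textbf{49}, 1999--2020.

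\bibitem[Giraitis and Surgailis(1986)]{gs}
Giraitis, L. and Surgailis, D. (1986). Multivariate Appell polynomials and the central limit theorem. In \emph{Dependence in Probability and Statistics}, 21--71. Birkh\"auser.

\bibitem[Gretton et al.(2007)]{gretton}
Gretton, A., Fukumizu, K., Teo, C. H., Song, L., Sch\"olkopf, B. and Smola, A. (2007). A kernel statistical test of independence. \emph{Advances in Neural Information Processing Systems} \textbf{20}.

\bibitem[Hall(1984)]{hall}
Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{J. Multivariate Anal.} \textbf{14}, 1--16.

\bibitem[Han and Shen(2021)]{han}
Han, Q. and Shen, Y. (2021). Generalized kernel distance covariance in high dimensions: non-null CLTs and power universality. arXiv:2106.07725.

\bibitem[Huang and Tropp(2021)]{huang}
Huang, D. and Tropp, J. A. (2021). From Poincar\'e inequalities to nonlinear matrix concentration. \emph{Bernoulli} \textbf{27}. arXiv:2006.16561.

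\bibitem[Russo and Zou(2016)]{russo}
Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. \emph{Proceedings of AISTATS}.

\bibitem[Sz\'ekely and Rizzo(2013)]{sr13}
Sz\'ekely, G. J. and Rizzo, M. L. (2013). The distance correlation $t$-test of independence in high dimension. \emph{J. Multivariate Anal.} \textbf{117}, 193--213.

\bibitem[Sz\'ekely and Rizzo(2014)]{sr14}
Sz\'ekely, G. J. and Rizzo, M. L. (2014). Partial distance correlation with methods for dissimilarities. \emph{Ann. Statist.} \textbf{42}, 2382--2412.

\bibitem[Sz\'ekely, Rizzo and Bakirov(2007)]{srb}
Sz\'ekely, G. J., Rizzo, M. L. and Bakirov, N. K. (2007). Measuring and testing dependence by correlation of distances. \emph{Ann. Statist.} \textbf{35}, 2769--2794.

\bibitem[Yan and Zhang(2023)]{yan}
Yan, J. and Zhang, X. (2023). Kernel two-sample tests in high dimensions: interplay between moment discrepancy and dimension-and-sample orders. \emph{Biometrika} \textbf{110}. arXiv:2201.00073.

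\bibitem[Zhang, Zhang and Zhou(2023)]{zzz}
Zhang, T., Zhang, Y. and Zhou, T. (2023). Statistical insights into HSIC in high dimensions. \emph{Advances in Neural Information Processing Systems} \textbf{36}.

\bibitem[Zhu et al.(2019)]{zhu}
Zhu, C., Yao, S., Zhang, X. and Shao, X. (2019). Distance-based and RKHS-based dependence metrics in high dimension. arXiv:1902.03291.

\end{thebibliography}

\end{document}
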